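# Fluctuations and the minimum of the Casimir force in Ginzburg's Ψ-theory of a superfluid film

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known solution of Ginzburg's Ψ-theory for the Casimir force in a superfluid film neglects fluctuations, and its scaling function has a cusp at $x=L/\xi=\pi$. We treat the Ψ-functional as a statistical Hamiltonian and determine the force in the region of the cusp, where the loop expansion fails. The large parameter $A$ is the free-energy scale of a correlation volume in units of $k_BT$. Two-sided bounds relate the force to the density of the two-dimensional $|\psi|^4$ model, up to terms that vanish as $A\to\infty$. The cusp is thereby replaced by the universal equation of state of the planar Bose gas, with all matching constants in closed form. For the simplest version of the theory, published data for that equation of state give a smooth minimum at $x\simeq\pi+(3/8\pi A)\ln(4.2A)$, with value $-\pi^3A/2-(\pi/16)\ln A-1.2$. The minimum lies on the normal side of the Kosterlitz–Thouless point. The result is quantitative for weakly coupled superfluids and qualitative for $^4$He.

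## I. Introduction

### A. The minimum of the Casimir force in superfluid films

The thinning of $^4$He films near the λ point is dominated by a deep minimum of the Casimir force just below $T_\lambda$ [1,2]. Simulations of the XY universality class reproduce this minimum and place it above the Kosterlitz–Thouless (KT) temperature of the film [3–5].

Analytic results are less complete; see the review [6]. The $\epsilon$ expansion of Ref. [7] applies for $T\ge T_\lambda$. Below $T_\lambda$, the force is known exactly in mean-field theory [8] and, through the work of Dantchev, Rudnick, Vassilev and Djondjorov [9], in the Ψ-theory of Ginzburg and Sobyanin [10]. Both calculations minimize a functional. Both give a cusp at the point where the film acquires long-range order, which a real superfluid film never does.

Fluctuations have been included through an approximate Gaussian spectrum [11], a vortex-loop model [12] and an approximate renormalization-group theory [13]. The limit of infinitely many components has been solved numerically [14]. To our knowledge, none of these gives a controlled expansion at the minimum for a two-component order parameter. The obstacle is that the lowest transverse mode becomes massless there, so that already the Gaussian correction to the force diverges.

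Here we treat that mode without approximation and bound the effect of all the others. The main result is Eq. (3.14). Matching a weakly coupled system to a simulated field theory is an idea from the theory of Bose gases [15–17], and the crossover to two dimensions in a slab is discussed in Ref. [18]. Our contributions are the application to the force, the bounds that justify it, and the resulting shape, position and depth of the minimum.

### B. Some facts about the planar $|\psi|^4$ model

Let $\psi_\rho$ be a complex field on a square lattice of spacing $a$, with action
$$
S_2=a^2\sum_\rho\Big[\tfrac12|\nabla\psi|^2-\mu|\psi|^2+\tfrac U2|\psi|^4\Big].\tag{1.1}
$$
Denote its free energy per unit area by $f(\mu)$ and its density by $n(\mu)=-f'(\mu)$. Prokof'ev, Ruebenacker and Svistunov [16,17] found that the KT point lies at
$$
\mu_c=\frac U\pi\ln\frac{b}{a^2U},\qquad b=211\pm6,\tag{1.2}
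$$
and that, for $U\to0$ at fixed $Y=(\mu-\mu_c)/U$,
$$
2n-\mu/U\to\theta(Y).\tag{1.3}
$$
The function $\theta$ is continuous and universal. It satisfies $\theta/Y\to1$ as $Y\to+\infty$, and
$$
\theta+Y+\pi^{-1}\ln\theta\to-\pi^{-1}\ln(b/16)\qquad(Y\to-\infty).\tag{1.4}
$$
We shall use the following entries of Table I of Ref. [17].

| $Y$ | −2.0056 | −1.5056 | −1.0056 | −0.7556 | −0.5056 | −0.2556 | −0.0056 |
|---|---|---|---|---|---|---|---|
| $\theta$ | 1.147 | 0.791 | 0.514 | 0.434 | 0.442 | 0.630 | 1.061 |

These facts rest on scaling arguments and Monte Carlo data, and we take them as input. They are not used before Sec. III D.

### C. The Casimir force

We measure lengths in units of the correlation length $\xi$ and energies in units of $k_BT$. Let $\omega(x)$ be the grand potential per unit area of a film of thickness $x=L/\xi$. Let $P=-\omega'(x)$ be the pressure on its boundaries, where either one-sided derivative may be used, and let $P_b$ be the bulk pressure. Then
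$$
\beta F_{\rm Cas}=L^{-3}X(x),\qquad X=x^3[P(x)-P_b].\tag{1.5}
$$
With Dirichlet conditions the partition function is a diagonal kernel $\langle0|e^{-x\hat H}|0\rangle$ of a transfer operator. It is a positive combination of exponentials in $x$, so $\omega$ is concave, as is familiar from reflection positivity [19]. Concavity will let us turn bounds on $\omega$ into bounds on $P$.

### D. Two inequalities

Let $\mathbb E$ be a centered Gaussian average with covariance $\mathcal C$, and let $W\ge0$ be a convex polynomial. Then
$$
\mathbb EW-\tfrac12\mathbb E(\nabla W,\mathcal C\nabla W)\le-\ln\mathbb Ee^{-W}\le\mathbb EW.\tag{1.6}
$$
The upper bound is Jensen's inequality. The lower bound is a standard consequence of Talagrand's transport inequality [20], as follows.

Take $\mathcal C=1$, and let $\nu$ be the Gaussian measure reweighted by $e^{-W}$ and normalized. Then $-\ln\mathbb Ee^{-W}=\mathbb E_\nu W+h$, where $h$ is the relative entropy of $\nu$. Talagrand's inequality couples a Gaussian $\eta$ to an $\eta'$ of law $\nu$ so that $\frac12\mathbb E|\eta'-\eta|^2\le h$. Convexity gives
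$$
W(\eta')\ge W(\eta)-\tfrac12|\nabla W(\eta)|^2-\tfrac12|\eta'-\eta|^2 ,
$$
and averaging proves (1.6). The bound does not depend on the dimension, so it extends to infinitely many modes by truncation.

The second tool is the chessboard estimate [21]. Consider an $N\times N$ torus, $N$ even, with any single-site measure and a ferromagnetic bilinear coupling between nearest neighbors. For a single-site observable $F\ge0$,
$$
\langle F_0\rangle\le\Big\langle\prod_\rho F_\rho\Big\rangle^{1/N^2}.\tag{1.7}
$$

## II. The model

For $\tau=1-T/T_\lambda>0$, the Ψ-functional [9,10] takes the form
$$
\beta\Omega=A\int d^3r\Big[|\nabla\phi|^2-|\phi|^2+\tfrac{1-M}2|\phi|^4+\tfrac M3|\phi|^6\Big],\tag{2.1}
$$
with $\phi=0$ at $z=0$ and $z=x$. Here $0\le M<1$ is the free parameter of the theory, and
$$
\xi=\sqrt{1+M/3}\,\xi_0\tau^{-2/3},\qquad A=\sqrt{1+M/3}\;\Delta C\,\xi_0^3/k_B .
$$
The amplitude $A$ does not depend on temperature. The helium values $\Delta C=0.76\times10^7\,{\rm erg\,cm^{-3}K^{-1}}$ and $\xi_0=1.63$ Å give $A=0.238$ at $M=0$.

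### A realization with fluctuations

We sum $e^{-\beta\Omega}$ over all configurations. To define the sum, we put the two lateral coordinates on a periodic $N\times N$ lattice of spacing $a$ and keep $z$ continuous. The thermodynamic limit $N\to\infty$ is always taken first. We write $\hat k^2=4a^{-2}\sum_i\sin^2(k_ia/2)$, and $\int_k$ for $\int d^2k/(2\pi)^2$ over the Brillouin zone.

Set $\varepsilon=1/A$ and $\Phi=\sqrt{2A}\,\phi$. As usual, we Wick order the interaction with respect to the massless bulk variance $c=\int_k1/(2\hat k)$. Up to constants, this replaces $|\Phi|^4$ by $|\Phi|^4-8c|\Phi|^2$, and $|\Phi|^6$ by $|\Phi|^6-18c|\Phi|^4+72c^2|\Phi|^2$. The Hamiltonian is
$$
H=a^2\sum_\rho\int_0^x dz\Big[\tfrac12|\nabla\Phi|^2-\tfrac{1+\delta}2|\Phi|^2+\gamma|\Phi|^4+\gamma'|\Phi|^6\Big],\tag{2.2}
$$
where
$$
\delta=2(1-M)c\varepsilon-6Mc^2\varepsilon^2,\qquad
\gamma=\tfrac{1-M}8\varepsilon-\tfrac34Mc\varepsilon^2,\qquad
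\gamma'=\tfrac M{24}\varepsilon^2 .
$$
We let $A\to\infty$ at fixed $a$ and $M$, and afterwards remove the cutoff.

## III. The behavior of the Casimir force

### A. The leading order

At fixed $x$, the ratio $\omega/A$ tends to the minimum of the integral in (2.1), per unit area, over profiles $\phi(z)$. An upper bound follows from Jensen's inequality with a Gaussian measure centered on the minimizer. A lower bound follows by deleting the nonnegative lateral gradient terms and applying Laplace's method to a single column.

The derivative of the minimum with respect to $x$ is $-p(x)$. Here $p$ is the first integral of the profile equation, expressed through elliptic functions in Ref. [9]. It is continuous and vanishes for $x\le\pi$. By concavity, together with (3.2) below,
$$
X/A\to x^3[p(x)-p_b],\qquad p_b=(3+M)/6.\tag{3.1}
$$

This is the solution of Ref. [9], except that its Eqs. (3.16) and (3.19) carry the prefactor $A/2$ instead of $A$. The normalization is easily checked. For $x<\pi$ the film is normal, so the force equals the condensation energy density $-\frac12T_\lambda\Delta C\tau^2$. For $M=0$ this means $X=-Ax^3/2$. With the helium parameters the value at the cusp is therefore $-3.70$ rather than $-1.848$.

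### B. The bulk pressure

The bulk pressure is minus the ground-state energy of $\hat H$ per unit area. We claim that
$$
P_b=p_bA+(2+M)c-\tfrac12\int_k\Big[\hat k+\sqrt{\hat k^2+m_L^2}\,\Big]+o(1),\qquad m_L^2=2(1+M).\tag{3.2}
$$
The first two terms are minus the potential at $|\Phi|^2=2A$. The integral is the zero-point energy of the phase and amplitude modes.

For an upper bound on the energy, use a Gaussian trial state centered at a uniform minimum, with frequencies $(\hat k^2+m_L^2)^{1/2}$ and $(\hat k^2+\varepsilon)^{1/2}$. Its variances are bounded because $\int_k1/\hat k<\infty$, so the anharmonic terms vanish as $\varepsilon\to0$.

For a lower bound, delete the bonds between blocks of $l\times l$ sites. Each block is a finite-dimensional semiclassical problem whose classical minima form a circle. Localize on balls of radius $\varepsilon^{-1/10}$ in the manner of Ref. [22], at a cost $O(\varepsilon^{1/5})$. Near the circle, the potential differs from its harmonic approximation by $O(\varepsilon^{1/5})$. Elsewhere, it exceeds its minimum by at least a constant times $\varepsilon^{-1/5}$. The block energy is thus at least the classical value plus half the sum of the block frequencies, up to $o(1)$. Letting $l\to\infty$ proves (3.2).

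### C. Reduction to the lowest mode

Put $\Lambda=\ln A$, fix $K>0$, and suppose that
$$
|x-\pi|\le K\varepsilon\Lambda.\tag{3.3}
$$
Constants $C$ below may depend on $K$, $M$ and $a$, but not on $\varepsilon$ or on sufficiently large $N$.

**Separation of the modes.** Let $e_j=\sqrt{2/x}\,\sin(j\pi z/x)$, and write $\Phi=\psi_\rho e_1(z)+\eta$, where $\eta$ contains the modes $j\ge2$. The squared masses are $m_j^2=j^2\pi^2/x^2-1-\delta$. Thus $m_1^2=O(\varepsilon\Lambda)$, whereas $m_2^2\to3$.

Let $W$ be the quartic and sextic part of $H$, and let $\mathbb E$ be the Gaussian average over $\eta$. Then
$$
Z=Z_h\int\prod_\rho d^2\psi_\rho\;e^{-\frac{a^2}2\sum_\rho(|\nabla\psi|^2+m_1^2|\psi|^2)}\;\mathbb Ee^{-W}.
$$
The factor $Z_h$ is the Dirichlet oscillator kernel with its $j=1$ factor removed. Up to an $x$-independent constant, its free energy per unit area is
$$
\omega_h(x)=\int_k\ln\frac{\sinh\kappa x}{\kappa\,(\kappa^2+\pi^2/x^2)},\qquad\kappa^2=\hat k^2-1-\delta.\tag{3.4}
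$$
The product formula for $\sinh$ shows that $\omega_h$ is smooth near $x=\pi$, $\delta=0$. From now on $\kappa^2=\hat k^2-1$. The derivative at that point is
$$
\omega_h'=\int_k\Big[\kappa\coth\pi\kappa+\frac2{\pi\hat k^2}\Big].\tag{3.5}
$$

**The effective action.** For small $\varepsilon$, $W$ is convex in $\eta$, so (1.6) applies. The covariance of $\eta$ has norm below one, and its variance per component,
$$
G(z)=\sum_{j\ge2}e_j^2(z)\int_k(\hat k^2+m_j^2)^{-1},
$$
is bounded. The gap between the two bounds in (1.6) is therefore at most
$$
C\sum_\rho\big[\varepsilon^2(1+|\psi_\rho|^6)+\varepsilon^4|\psi_\rho|^{10}\big].
$$
The sextic part of $\mathbb EW$ obeys the same bound. For the quartic part we use
$$
\mathbb E|\Phi|^4=|\psi|^4e_1^4+8|\psi|^2e_1^2G+8G^2 .
$$
At $x=\pi$ one has $\int e_1^4\,dz=3/(2\pi)$, and $\int e_1^2e_j^2\,dz=1/\pi$ for $j\ge2$. Also, $\frac12m_1^2=-(x-\pi)/\pi-(1-M)c\varepsilon+O(\varepsilon^2\Lambda^2)$.

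Up to an $x$-independent constant, the effective action of $\psi$ is hence $S_2+R$. The parameters of $S_2$ are
$$
U=\frac{3(1-M)}{8\pi A},\qquad\mu(x)=\frac{x-\pi}\pi-\frac83\,U\sigma,\tag{3.6}
$$
where $\sigma$ is the value of $\pi(\int e_1^2G\,dz-c)$ at $x=\pi$, $\delta=0$. Summing over $j$ gives
$$
\sigma=\int_k\Big[\frac{\pi\coth\pi\kappa}{2\kappa}-\frac1{2\kappa^2}-\frac1{\hat k^2}-\frac\pi{2\hat k}\Big].\tag{3.7}
$$
The remainder satisfies
$$
|R|\le C\sum_\rho\big[\varepsilon^2\Lambda^2(1+|\psi_\rho|^6)+\varepsilon^4|\psi_\rho|^{10}\big].\tag{3.8}
$$

**A moment bound.** We show that, for some fixed $t>0$,
$$
\langle e^{t\varepsilon|\psi_0|^4}\rangle\le e^{C\varepsilon\Lambda^2}\tag{3.9}
$$
both in the film and in the model (1.1). Apply (1.7), taking a whole column of the film as one site. It then suffices to prove $Z_t/Z\le e^{CN^2\varepsilon\Lambda^2}$, where $Z_t$ contains the extra factor $\prod_\rho e^{t\varepsilon|\psi_\rho|^4}$.

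Let $Z_0$ be the Gaussian partition function with $W$ omitted and $m_1^2$ replaced by $\varepsilon$. In that Gaussian measure $\langle|\psi|^{2q}\rangle=O(\Lambda^q)$, so Jensen's inequality gives $Z\ge Z_0e^{-CN^2\varepsilon\Lambda^2}$.

Since $\psi=\int e_1\Phi\,dz$, Hölder's inequality gives $W\ge2t\varepsilon\sum_\rho|\psi_\rho|^4$ for small $t$. The action of $Z_t$ minus that of $Z_0$ is therefore at least
$$
\sum_\rho\big(t\varepsilon|\psi_\rho|^4-C\varepsilon\Lambda|\psi_\rho|^2\big)\ge-C'N^2\varepsilon\Lambda^2 .
$$
This bounds $Z_t/Z_0$ and proves (3.9) for the film. The same argument without $\eta$ proves it for (1.1).

For $q\ge1$ and $v\ge0$ one has $v^q\le C_q(e^v-1)$. Hence (3.9) implies $\langle(\varepsilon|\psi|^4)^q\rangle\le C\varepsilon\Lambda^2$. Taking $q=3/2$ and $q=5/2$ in (3.8), we find $\langle|R|\rangle\le CN^2\varepsilon^{3/2}\Lambda^4$ in both measures.

**From the free energy to the pressure.** The ratio of $\int e^{-S_2-R}$ to $\int e^{-S_2}$ is $\langle e^{-R}\rangle$ in the planar model. Its reciprocal is $\langle e^{R}\rangle$ in the film. Applying Jensen's inequality to each gives, uniformly in (3.3),
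$$
\omega(x)={\rm const}+(x-\pi)\,\omega_h'+f(\mu(x))+O(\varepsilon^{3/2}\Lambda^4).\tag{3.10}
$$
Now form difference quotients with steps $\pm\pi\varepsilon^{5/4}$, enlarging $K$ slightly. Since $\omega$ and $f$ are concave,
$$
\frac{n(\mu-\varepsilon^{5/4})}\pi-C\varepsilon^{1/4}\Lambda^4\le P(x)+\omega_h'\le\frac{n(\mu+\varepsilon^{5/4})}\pi+C\varepsilon^{1/4}\Lambda^4 .\tag{3.11}
$$
This estimate makes no assumption about the phase of the film and involves no expansion in the fluctuations of $\psi$.

### D. The scaling function near $x=\pi$

We now use the input of Sec. I B. The shifts in (3.11) are $o(U)$. The convergence in (1.3) is uniform for bounded $Y$, because $n$ is monotone and $\theta$ is continuous. Combining (1.3), (3.2), (3.6) and (3.11) gives
$$
P-P_b=-p_bA+\frac{x-\pi}{2\pi^2U}+\frac{\theta(Y)}{2\pi}-\frac{4\sigma}{3\pi}-J+B+o(1),\tag{3.12}
$$
where
$$
J=\int_k\Big[\kappa\coth\pi\kappa+\frac2{\pi\hat k^2}-\hat k+\frac1{2\hat k}\Big],\qquad
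B=\frac12\int_k\Big[\sqrt{\hat k^2+m_L^2}-\hat k-\frac{m_L^2}{2\hat k}\Big].
$$

It remains to let $a\to0$. The last integral converges to $B=-m_L^3/(12\pi)$. For the other two we use
$$
\int_k(\hat k^2+1)^{-1}=(4\pi)^{-1}\ln(32/a^2)+o(1).
$$
After a suitable multiple of $(\hat k^2+1)^{-1}$ is added, each integrand decays as $k^{-3}$, so dominated convergence applies.

For $\sigma$ we add $\frac32(\hat k^2+1)^{-1}$. The limiting integrand is the derivative with respect to $k^2$ of
$$
\ln\frac{\sinh\pi\kappa}{\kappa k^2}-\pi k+\tfrac32\ln(k^2+1).
$$
This function tends to $\ln(\pi/2)$ at $k=0$ and to $-\ln2$ at infinity.

For $J$ we subtract $(2/\pi)(\hat k^2+1)^{-1}$ and introduce a lower limit $k_0\to0$. The integral with measure $k\,dk$ then has three parts:

- The first term in the range $k<1$, with $\kappa=iq$, gives $\int_0^{\sqrt{1-k_0^2}}q^2\cot\pi q\,dq=\pi^{-1}\ln(\pi k_0^2)+o(1)$. Here we integrated by parts and used $\int_0^1q\ln(2\sin\pi q)\,dq=0$.
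- The first term in the range $k>1$, together with $-k+1/(2k)$, gives $\int_0^\infty\kappa^2(\coth\pi\kappa-1)\,d\kappa=\zeta(3)/(2\pi^3)$.
- The remaining rational terms give $-\pi^{-1}\ln k_0^2+o(1)$.

Up to terms that vanish with $a$, therefore,
$$
\sigma=-\frac1{4\pi}\Big[\frac32\ln\frac{32}{a^2}+\ln\pi\Big],\qquad
J=\frac1{2\pi^2}\ln\frac{32\pi}{a^2}+\frac{\zeta(3)}{4\pi^4}.\tag{3.13}
$$

The cutoff cancels both in (3.12) and in $Y$. Multiplying by $x^3$, we obtain our main result:
$$
\boxed{\;X(x)=-p_bA\,x^3+\frac{\pi(x-\pi)}{2U}+\frac{\pi^2}2\,\theta(Y)-D_M+o(1)\;}\tag{3.14}
$$
with $U$ given by (3.6) and
$$
Y=\frac{x-\pi}{\pi U}-\frac\ell\pi,\qquad\ell=\ln\frac{b}{32\pi^{2/3}U},\tag{3.15}
$$
$$
D_M=\frac{\pi^2}{12}\,[2(1+M)]^{3/2}+\frac\pi6\ln\pi+\frac{\zeta(3)}{4\pi}.\tag{3.16}
$$
The error vanishes, uniformly for bounded $Y$, when first $A\to\infty$ and then $a\to0$.

Two limits check this formula. First, replacing $\theta$ by $|x-\pi|/(\pi U)$ reproduces the cusp of (3.1), whose slope is fixed by $p'(\pi^+)=8/[3\pi(1-M)]$. Second, for $Y\to-\infty$, Eq. (1.4) gives
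$$
X+p_bAx^3+\frac{\pi^2m_L^3}{12}\simeq-\frac{\zeta(3)}{4\pi}-\frac\pi2\ln(\pi m^2),\qquad m^2=2U\theta .
$$
With $m^2=\pi^2/x^2-1$, this is the behavior near $x=\pi$ of the Gaussian film pressure $-\zeta(3)/(4\pi)-(2\pi)^{-1}\int_0^xq^2\cot q\,dq$. The two-dimensional fluctuations cut off its logarithmic divergence.

To locate the minimum, expand $x^3$ about $\pi$ in (3.14). This gives
$$
X=-\pi^3p_bA-\frac{\pi s}2\,\ell-D_M+\frac{\pi^2}2\,[\theta(Y)-sY]+o(1),\qquad s=\frac{1-6M-3M^2}8 .\tag{3.17}
$$
Since $-1<s\le1/8$, the bracket tends to $+\infty$ in both directions and attains its minimum at some $Y_*$. The force has a corresponding minimum at
$$
x_{\min}=\pi+U(\ell+\pi Y_*)+o(U),\qquad\theta'(Y_*)=s.\tag{3.18}
$$
Equivalently, it occurs where the planar compressibility $U\,\partial n/\partial\mu$ reaches the value $3(3+M)(1-M)/16$.

### E. The case $M=0$

Here $s=1/8$, $D_0=3.021$ and $\ell\simeq\ln(25.8A)$. The cubic through the four tabulated points from $Y=-1.0056$ to $Y=-0.2556$ is
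$$
\theta\simeq0.434-0.0513y+0.044y^2+0.0153y^3,\qquad y=4(Y+0.7556).
$$
It gives $Y_*\simeq-0.58$ and $\theta(Y_*)-Y_*/8\simeq0.50$. Quadratic interpolation through three neighboring points changes these numbers by about $0.02$ and $0.01$. Thus
$$
x_{\min}\simeq\pi+\frac3{8\pi A}\ln(4.2A),\qquad
X_{\min}\simeq-\frac{\pi^3}2A-\frac\pi{16}\ln A-1.2 .\tag{3.19}
$$
The KT point of the planar model, $Y=0$, corresponds to $x_{\rm KT}=\pi+U\ell$. Hence
$$
x_{\rm KT}-x_{\min}=-\pi UY_*\simeq1.8\,U>0.\tag{3.20}
$$
On cooling, the force passes through its minimum before this point is reached.

For $M=0$, Eq. (3.14) also covers the ordinary theory with interaction $u|\Phi|^4/4!$ and temperature-independent $u$. In that theory $A=3x/(uL)$, and $U=uL/(8\pi^2)$ at $x=\pi$. The extra power of $x$ changes $s$ to $1/2$. The table then gives $Y_*\simeq-0.46$ and $\theta(Y_*)-Y_*/2\simeq0.69$, so that
$$
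x_{\min}\simeq\pi+U\ln\frac{0.7}U,\qquad
X_{\min}\simeq-\frac{3\pi^2}{16U}-\frac\pi4\ln\frac1U-0.5 .\tag{3.21}
$$

A dilute Bose gas with scattering length $a_s$ and thermal wavelength $\lambda_T$ has, in the standard classical-field description [15], $u=96\pi^2a_s/\lambda_T^2$. Between hard walls this gives $U=12a_sL/\lambda_T^2$. Equation (3.21) is then a prediction with no adjustable parameter for $\lambda_T\ll L\ll\lambda_T^2/a_s$.

### F. The case $0<M<1$

The slope $s$ decreases with $M$. A minimizer of $\theta(Y)-sY$ cannot move to the right when $s$ decreases. Therefore $Y_*$ stays negative, and the minimum precedes the KT point for every $M<1$. The table gives $Y_*\simeq-0.9$ for $M=0.5$ and $Y_*\simeq-1.8$ for $M=0.8$.

Without fluctuations, the position of the minimum does not depend on $M$ [9]. Equation (3.18) gives the first dependence on it.

## IV. Discussion and concluding remarks

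The solution of Ref. [9] is the leading term, for large $A$, of a theory with fluctuations. We have determined the next terms in the region that contains the minimum. The cusp is replaced by the curve $\theta(Y)$, and the coincidence of the minimum with the film transition is lifted. The order of the two points agrees with the simulations [3–5].

At a finite lateral cutoff only the constants $\ell$ and $D_M$ change. The shape of the minimum and the separation (3.20) are the same for every $a$. This is useful because the exponents of the Ψ-theory already account for fluctuations on scales below $\xi$.

Equations (3.2), (3.10), (3.11) and (3.13) are proved for the model (2.2). Equation (3.14) uses in addition the published scaling form (1.3), and the decimal constants in the results inherit the errors of the published data. Two further points are not proved:

- Our bounds concern thermodynamic quantities. Identifying $Y=0$ with the KT transition of the film itself is the usual inference from dimensional reduction.
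- We have analyzed fixed $x$ and bounded $Y$. We have not given uniform estimates between these regimes, so the minimum found is, strictly speaking, a local one.

For $^4$He the expansion parameter is $U\simeq0.5$, which is not small. Taken at face value, the formulas for $M=0$ give $x_{\min}\simeq3.1$ and $x_{\rm KT}\simeq4.05$. Their ratio, about $1.3$, can be compared with simulations without choosing a correlation-length amplitude. In the variable $-\tau(L/\xi_0)^{1/\nu}$, simulations place the two points at $-5.3(1)$ [3] and $-7.64(15)$ (quoted in Ref. [4]). The corresponding ratio is $(7.64/5.3)^\nu\simeq1.28$, although agreement this close may be accidental.

The depth for helium is not reproduced. Equation (3.19) gives about $-4.6$, against the measured $-1.30$ [2]. At $A=0.238$ individual correction terms are comparable to the leading one, so a quantitative value requires higher orders or a resummation. Equation (3.14) supplies the weak-coupling limit that such a theory must reproduce.
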